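\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\K}{\mathcal K}
\newcommand{\Av}{\mathsf A}
\newcommand{\one}{\mathbf 1}

\title[Zero range processes with bounded rates]{Dynamical large deviations of two-dimensional zero range processes with bounded rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a full dynamical large deviations principle for symmetric zero range processes on the two-dimensional torus whose jump rates converge to a finite positive limit. This covers the constant rate process and the condensing models, at all densities. The rate function is the lower semicontinuous envelope of the functional of macroscopic fluctuation theory. It differs from that functional even on smooth subcritical trajectories.
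\end{abstract}

\maketitle

\section{Introduction}

The large deviations of a lattice gas from its hydrodynamic limit \cite{KOV,KL} are the basis of macroscopic fluctuation theory \cite{MFT}. For a symmetric zero range process with mean jump rate $\Phi$, this theory assigns to a solution of
\begin{equation}\label{int1}
\partial_t\rho=\Delta\Phi(\rho)-\nabla\cdot\big(\Phi(\rho)E\big)
\end{equation}
the cost $\frac14\iint\Phi(\rho)|E|^2$, minimized over the fields $E$ which produce it. Benois, Kipnis and Landim \cite{BKL} proved the upper bound, and the lower bound on regular trajectories. The two bounds were matched by Fehrman and Gess \cite{FG} under structural conditions on $\Phi$, and by Fehrman, Gess and Heydecker \cite{FGH} for nondecreasing Lipschitz rates of linear growth.

These results require the invariant measures to have all exponential moments. They exclude bounded rates, and in particular the constant rate process and the condensing models of \cite{Ev,GSS}. For condensing models, Stamatakis \cite{St} obtained the hydrodynamic limit from smooth subcritical profiles. Loulakis and Stamatakis \cite{LS} derived an equation for generalized Young measures and identified the lack of a replacement lemma as the obstacle to a closed equation.

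In this article we prove the large deviations principle for bounded convergent rates in dimension two. In the plane, points have zero capacity. At a cost of order $N^2$ the system can therefore store a macroscopic mass in a cloud of tiny condensates, which the empirical measure does not distinguish from the fluid. We show that the rate function is the lower semicontinuous envelope of the classical functional, and that the two are far apart. To keep a smooth non-constant subcritical profile at rest up to time $T$ has a cost of order $\log T$, whereas the classical functional is linear in $T$. Anomalous large deviations in dimension $d\ge2$ were found for the Kipnis--Marchioro--Presutti model by Heydecker \cite{He}. A rate function defined by relaxation appears in the work of Quastel and Tsai \cite{QT} on the totally asymmetric exclusion process.

The proof rests on an idea of Farfan, Landim and Mourragui \cite{FLM}. To approximate a trajectory together with its cost, they regularize the external field, solve the equation again, and identify the limit through the $L^1$ theory of \eqref{int1}. They use this for the lower bound and for a single trajectory. Here it yields the \emph{upper} bound, and it is applied to the particle system itself.

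More precisely, we attach to any event of probability $e^{-aN^2}$ a deterministic density $m$, jump rate $\vf$ and force $F$ such that
\begin{equation*}
\partial_tm\approx\Delta\vf-\nabla\cdot F\,,\qquad \vf\approx\Phi(m)\,,\qquad \iint\frac{|F|^2}{4\vf}\lesssim a\,.
\end{equation*}
These functions are not strongly compact, and the cost may concentrate on sets of vanishing measure, so that one cannot pass to the limit. Instead, we average the force in time on a well chosen scale. We then construct a supersolution whose mobility is at least $\vf$, up to a small error, by injecting a small amount of mass. The supersolution defines a smooth field $E$, and the comparison principle shows that the solution of \eqref{int1} is close to $m$ and costs at most $a+o(1)$.

Some other tools are borrowed. Monotonicity in $H^{-1}$ is classical \cite{Br} and was used for particle systems in \cite{CY}. The time average is that of Landes \cite{La}. The splitting of a measure into subexponentially many concentrated pieces is in the spirit of \cite{Au}. The perforated profiles of Section \ref{sec5} go back to Cioranescu and Murat \cite{CM}.

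\section{Notation and Results}\label{sec2}

Let $\bb T^2=\bb R^2/\bb Z^2$, $\bb T^2_N=(\bb Z/N\bb Z)^2$ and $\bb N=\{0,1,\dots\}$. Fix $g:\bb N\to\bb R_+$ such that
\begin{equation}\label{hg}
g(0)=0\,,\qquad g(n)>0\ \text{ for } n\ge1\,,\qquad \lim_{n\to\infty}g(n)=1\,,
\end{equation}
and put $g^*=\sup g$. Any finite positive limit reduces to this case by a change of time. We do not assume that $g$ is monotone. The zero range process $\eta_t$, in the diffusive scale, is the Markov chain on $\bb N^{\bb T^2_N}$ with generator
\begin{equation*}
(\mc L_Nf)(\eta)=N^2\sum_{x}\sum_{|e|=1}g(\eta(x))\,\big[f(\eta-\delta_x+\delta_{x+e})-f(\eta)\big]\,,
\end{equation*}
where $\delta_x$ is the configuration with a single particle at $x$.

The series $Z(p)=\sum_np^n/(g(1)\cdots g(n))$ has radius of convergence $1$. When $Z(p)<\infty$, let $\nu_p$ be the probability on $\bb N$ proportional to its terms, and let $R(p)$ be the mean of $\nu_p$. The function $R$ increases strictly from $0$ to $\rho_c=R(1-)\in(0,\infty]$. Let $\Phi$ be its inverse on $[0,\rho_c)$, extended by $1$ on $[\rho_c,\infty)$ and by $0$ on $(-\infty,0)$. Under $\nu_p$ the covariance of $n$ and $g(n)$ is $p$, and the variance of $g(n)$ is at most $g^*p$. Hence $\Phi'=p/\mathrm{Var}_{\nu_p}(n)\le g^*$, and $\Phi$ is Lipschitz. The rates $g(n)=1+b/n$, $n\ge1$, give the constant rate process for $b=0$, and have $\rho_c<\infty$ for $b>2$ \cite{GSS}.

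Fix $T>0$, let $\Omega_T=[0,T]\times\bb T^2$, and write $\iint$ for the integral over $\Omega_T$. For a distribution $f$ on $\bb T^2$ with Fourier coefficients $\hat f(k)$, set
\begin{equation*}
\|f\|_{-1}^2=|\hat f(0)|^2+\sum_{k\ne0}\frac{|\hat f(k)|^2}{4\pi^2|k|^2}\,,\qquad
\|f\|_{-2}^2=\sum_k\frac{|\hat f(k)|^2}{(1+|k|^2)^2}\,.
\end{equation*}
The second norm is dominated by the first one and by the $L^1$ norm. It metrizes weak convergence on sets of positive measures with bounded mass. We denote by $\<\cdot,\cdot\>$ the inner product of $L^2(\bb T^2)$ and the dualities which extend it. We abbreviate $L^2([0,T],H^1(\bb T^2))$ to $L^2H^1$, and similarly for other spaces.

\subsection{Dynamical large deviations}

Fix a bounded measurable profile $\gamma:\bb T^2\to\bb R_+$ of mass $M=\int\gamma>0$. Let $\pi^N(\eta)$ be the measure which gives mass $N^{-2}\eta(x)$ to the point $x/N$. Consider configurations $\eta^N$ such that
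\begin{equation}\label{ic}
\pi^N(\eta^N)\to\gamma(u)\,du\ \text{ weakly}\,,\qquad \sup_N N^{-2}\sum_x\eta^N(x)^2<\infty\,.
\end{equation}
Let $M_N$ be the mass of $\pi^N(\eta^N)$. Let $\mc M$ be the compact space of positive measures of mass at most $\sup_NM_N$, and endow $D([0,T],\mc M)$ with the Skorohod topology. Denote by $\bb P_N$ the law of the process started from $\eta^N$, and put $\pi^N_t=\pi^N(\eta_t)$. We identify absolutely continuous measures with their densities.

Let $E:\Omega_T\to\bb R^2$ be smooth. A bounded function $\rho\ge0$ is a \emph{weak solution} of \eqref{int1} if $\Phi(\rho)\in L^2H^1$ and
\begin{equation}\label{weak}
\rho_t=\gamma+\int_0^t\big\{\Delta\Phi(\rho_s)-\nabla\cdot(\Phi(\rho_s)E_s)\big\}\,ds\,,\qquad 0\le t\le T\,.
\end{equation}
By Proposition \ref{exist}, there is exactly one weak solution, denoted by $\rho^E$. Define
\begin{equation*}
\mc S_T(E)=\frac14\iint\Phi(\rho^E)\,|E|^2\,,\qquad
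I_T(\pi|\gamma)=\inf\Big\{\liminf_{j\to\infty}\mc S_T(E^j):\ \rho^{E^j}\to\pi\Big\}\,.
\end{equation*}
The infimum runs over sequences of smooth fields, the convergence is that of $D([0,T],\mc M)$, and $\inf\varnothing=+\infty$.

\begin{theorem}\label{th1}
Assume \eqref{hg} and \eqref{ic}. For all closed sets $\mc C$ and open sets $\mc O$ of $D([0,T],\mc M)$,
\begin{align*}
\limsup_{N\to\infty}N^{-2}\log\bb P_N[\pi^N\in\mc C]&\le-\inf_{\pi\in\mc C}I_T(\pi|\gamma)\,,\\
\liminf_{N\to\infty}N^{-2}\log\bb P_N[\pi^N\in\mc O]&\ge-\inf_{\pi\in\mc O}I_T(\pi|\gamma)\,.
\end{align*}
The level sets of $I_T(\cdot|\gamma)$ are compact.
\end{theorem}

\subsection{Comparison with the classical functional}

If $\pi_t=\rho_t\,du$ for all $t$ and $\Phi(\rho)\in L^2H^1$, let
\begin{equation*}
I^0_T(\pi|\gamma)=\sup_{G\in C^\infty(\Omega_T)}\Big\{\<\rho_T,G_T\>-\<\gamma,G_0\>-\iint\big[\rho\,\partial_tG+\Phi(\rho)\big(\Delta G+|\nabla G|^2\big)\big]\Big\}\,.
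\end{equation*}
Set $I_T^0(\pi|\gamma)=+\infty$ for all other trajectories.

\begin{theorem}\label{th2}
$I_T(\cdot|\gamma)$ is the largest lower semicontinuous functional bounded above by $I^0_T(\cdot|\gamma)$. It vanishes only at the weak solution of \eqref{int1} with $E=0$.
\end{theorem}

\begin{theorem}\label{th3}
Let $\gamma$ be smooth and strictly positive, and assume that $\Phi(\gamma)$ is not constant. Let $\pi^\gamma$ be the trajectory constantly equal to $\gamma$. Then
\begin{equation*}
I^0_T(\pi^\gamma|\gamma)=T\int\frac{|\nabla\Phi(\gamma)|^2}{4\Phi(\gamma)}\,du\,,
\end{equation*}
while there are constants $0<c<C$ such that, for all large $T$,
\begin{equation*}
c\log T\le I_T(\pi^\gamma|\gamma)\le C\log T\,.
\end{equation*}
\end{theorem}

\begin{remark}
The dimension is used in an essential way in Section \ref{sec3}. In dimension $d\ge3$, a cost of order $N^d$ allows $N^{d-2}$ bonds to carry currents of order one. We expect the lattice to contribute to the rate function there, and we do not settle that case.
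\end{remark}

\subsection{Approximate solutions}

Let $\Psi(r)=\int_0^r\Phi(s)\,ds$. For $0\le p\le1$ its Legendre transform is $\Psi^*(p)=\int_0^pR(s)\,ds$, which may be infinite at $p=1$. We measure the failure of the relation $p=\Phi(r)$ by
\begin{equation*}
\Gamma(r,p)=\Psi(r)+\Psi^*(p)-rp\,,\qquad r\in\bb R\,,\ 0\le p\le1\,.
\end{equation*}
It vanishes when $p=\Phi(r)$, and it is $1$-Lipschitz in $r$ when finite. Since $\Phi$ is Lipschitz and $\Psi^*$ is nondecreasing,
\begin{gather}
\Gamma(r,p)\ge(p-\Phi(r))^2/(2g^*)\,,\label{G1}\\
\Gamma(r,p)\le\Gamma(r,p')+r\,(p'-p)\quad\text{for } p\le p'\,.\label{G2}
\end{gather}
When $\Psi^*(p)<\infty$, expanding the right hand side gives
\begin{equation}\label{G3}
(r-s)(p-\Phi(s))=\Gamma(r,\Phi(s))+\Gamma(s,p)-\Gamma(r,p)\,.
\end{equation}

Consider functions $m^j\ge0$ on $\Omega_T$ with $\int m^j_t\,du=M$ for all $t$, functions $\vf^j:\Omega_T\to[0,1]$, and fields $F^j\in L^2(\Omega_T,\bb R^2)$. Given a smooth field $E$, let
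\begin{equation}\label{lam}
\lambda^j_t=\gamma+\int_0^t\big\{\Delta\vf^j_s-\nabla\cdot(\vf^j_sE_s+F^j_s)\big\}\,ds\,.
\end{equation}
The sequence $(m^j,\vf^j,F^j)$ is an \emph{approximate solution with field $E$ and cost $a<\infty$} if
\begin{enumerate}
\item[\bf(A1)] $\sup_j\iint|\nabla\vf^j|^2<\infty$;
\item[\bf(A2)] $\limsup_j\iint|F^j|^2/\big(4(\vf^j+\eps)\big)\le a$ for every $\eps>0$;
\item[\bf(A3)] $\lim_j\iint\Gamma(m^j,\vf^j)=0$;
\item[\bf(A4)] $\lim_j\int_0^T\|m^j_t-\lambda^j_t\|_{-1}^2\,dt=0$.
\end{enumerate}

\section{Local equilibrium and coarse graining}\label{sec3}

This section converts events into approximate solutions. Given a smooth field $E$, let $z_{x,e}(t)=e\cdot E(t,x/N)/(2N)$. For $N$ large, denote by $\bb P^E_N$ the law of the process started from $\eta^N$ in which a particle jumps from $x$ to $x+e$ at rate $N^2g(\eta(x))(1+z_{x,e})$. We write $\mc H$ for the relative entropy.

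\begin{proposition}\label{coarse}
Let $\mc A_N$ be events, defined for infinitely many $N$, such that $\bb P^E_N[\mc A_N]\ge\exp\{-(a+o(1))N^2\}$. There exist probability measures $Q_N$ with $Q_N[\mc A_N]=1$, and an approximate solution $(m^N,\vf^N,F^N)$ with field $E$ and cost $a$, such that each $m^N$ is bounded and
\begin{equation}\label{close}
\sup_{t\le T}\|\pi^N_t-\lambda^N_t\|_{-2}\to0\quad\text{in $Q_N$-probability}\,.
\end{equation}
If $a=0$, then in addition
\begin{equation}\label{ent}
N^{-2}\mc H(Q_N|\bb P_N)-\frac14\iint\vf^N|E|^2\to0\,.
\end{equation}
\end{proposition}

We shall use the entropy inequalities
\begin{equation}\label{ei}
\bb E_Q[Y]\le\mc H(Q|P)+\log\bb E_P[e^Y]\,,\qquad Q[\mc A]\le\frac{\mc H(Q|P)+\log2}{\log(1/P[\mc A])}\,.
\end{equation}

For functions on $\bb T^2_N$, let $\<f,f'\>_N=N^{-2}\sum_xf(x)f'(x)$ and $\hat f(k)=N^{-2}\sum_xf(x)e^{-2\pi ik\cdot x/N}$. Sums over all frequencies run over $(-N/2,N/2]^2\cap\bb Z^2$. The operator $\Delta_Nf(x)=N^2\sum_e[f(x+e)-f(x)]$ has eigenvalues $-\omega_N(k)$, with $16|k|^2\le\omega_N(k)\le4\pi^2|k|^2$. Let $U_f$ be the mean zero solution of $-\Delta_NU_f=f-\hat f(0)$, and put
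\begin{equation*}
[f]^2=\sum_{k\ne0}\frac{|\hat f(k)|^2}{\omega_N(k)}=\sum_x\sum_{i=1}^2\big(U_f(x+e_i)-U_f(x)\big)^2\,.
\end{equation*}
Since $\sum_{k\ne0}\omega_N(k)^{-1/2}\le CN$ in dimension two,
\begin{equation}\label{grad}
|U_f(x+e)-U_f(x)|\le C\,\<|f|,1\>_N\,.
\end{equation}

Let $\mu$ be a probability on the configurations with as many particles as $\eta^N$. For a configuration $\xi$ with one particle less, set $\mathfrak a_x(\xi)=\{g(\xi(x)+1)\,\mu(\xi+\delta_x)\}^{1/2}$, and define
\begin{equation*}
D(\mu)=\sum_x\sum_{i=1}^2\|\mathfrak a_{x+e_i}-\mathfrak a_x\|_{\ell^2}^2\,.
\end{equation*}
The process is reversible for the probability $\nu$ proportional to $\prod_x1/(g(1)\cdots g(\eta(x)))$ on these configurations. As $g(\xi(x)+1)\nu(\xi+\delta_x)$ does not depend on $x$, the Dirichlet form of $\mc L_N$ at $\sqrt{d\mu/d\nu}$ equals $N^2D(\mu)$.

\subsection{Energy estimates}

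Let $h=h_N\to0$ be such that $T/h$ is an integer not larger than $N$, and put $\underline t=h\lfloor t/h\rfloor$.

\begin{lemma}\label{apriori}
Assume that $\mc H(Q_N|\bb P_N)\le C_0N^2$, and let $\mu_t$ be the law of $\eta_t$ under $Q=Q_N$. There is a constant $C$ such that
\begin{equation*}
\int_0^TD(\mu_t)\,dt\le C\,,\qquad \sup_{t\le T}\bb E_Q[\eta_t]^2\le C\,,\qquad \int_0^T\bb E_Q[\eta_t-\eta_{\underline t}]^2\,dt\le Ch\,.
\end{equation*}
For every smooth $G$, $\sup_t|\<\pi^N_t-\pi^N_{\underline t},G\>|\to0$ in $Q_N$-probability.
\end{lemma}

\begin{proof}
Since $g$ is bounded above and below on $\{n\ge1\}$, we have $\nu(\eta^N)\ge e^{-CN^2}$. Thus $Q$ has entropy at most $CN^2$ with respect to the stationary process. Let $u_t=(\eps+d\mu_t/d\nu)^{1/2}$ and $V_t=-\mc L_Nu_t/u_t$. The operator $\mc L_N+V_t$ annihilates a positive function, so its largest eigenvalue is $0$. By the Feynman--Kac bound \cite[Appendix 1, Lemma 7.2]{KL}, the expectation of $\exp\int_0^TV_t(\eta_t)\,dt$ for the stationary process is at most $1$. By \eqref{ei}, $\int_0^T\mu_t(V_t)\,dt\le CN^2$. As $\eps\downarrow0$, the integrand converges boundedly to $N^2D(\mu_t)$. This is the first estimate.

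Next fix a configuration $\eta$, and let $X(\xi)=[\xi-\eta]^2$ and $U=U_{\xi-\eta}$. A jump from $x$ to $x+e$ changes $N^2X$ by
\begin{equation*}
W_{x,e}=2\big(U(x+e)-U(x)\big)+O(N^{-2})\,,
\end{equation*}
which is bounded by \eqref{grad}. Moreover,
\begin{equation*}
\sum_{x,e}g(\xi(x))W_{x,e}=-2\<g(\xi),\xi-\eta\>_N+O(1)\le C\,,\qquad\sum_{x,e}W_{x,e}^2\le C(X+1)\,.
\end{equation*}
Hence $e^{-\theta N^2X}\mc L_Ne^{\theta N^2X}\le C_1N^2(1+\theta^2X)$ for $0<\theta\le1$. With $\theta(t)=(1+C_1t)^{-1}$, the process $\exp\{\theta(t)N^2X(\eta_t)-C_1N^2t\}$ is a supermartingale. By the Markov property, if the intervals $(t_i,s_i)\subset[0,T]$ are disjoint,
\begin{equation*}
\bb E_{\bb P_N}\exp\Big\{\theta(T)N^2\sum_i[\eta_{s_i}-\eta_{t_i}]^2\Big\}\le e^{C_1N^2T}\,.
\end{equation*}
By \eqref{ei}, $\sum_i\bb E_Q[\eta_{s_i}-\eta_{t_i}]^2\le C$. A single interval gives the second estimate, because $[\eta^N]$ is bounded by \eqref{ic}. For the third one, take $t_i=ih$, $s_i=t_i+s$ and integrate over $0\le s\le h$.

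Finally, for $\theta>0$ there is $C(\theta,G)$ such that $\exp\{N^2(\theta\<\pi^N_t,G\>-C(\theta,G)t)\}$ is a $\bb P_N$-supermartingale. By the maximal inequality,
\begin{equation*}
\bb P_N\Big[\sup_t\<\pi^N_t-\pi^N_{\underline t},G\>>\eps\Big]\le N\exp\big\{-N^2(\theta\eps-C(\theta,G)h)\big\}\,.
\end{equation*}
As $\theta$ is arbitrary, the second inequality in \eqref{ei}, applied to $\pm G$, proves the last claim.
\end{proof}

The next lemma says that a positive function cannot keep its energy at the smallest scales. Let $\iota_K$ be the Fej\'er kernel on $\bb T^2$, with coefficients $\prod_i(1-|k_i|/K)_+$. It satisfies $0\le\iota_K\le K^2$.

\begin{lemma}\label{high}
For $f:\bb T^2_N\to\bb R_+$ and $2\le K\le N/4$,
\begin{equation*}
\sum_{k\ne0}\min\Big\{1,\frac{|k|^2}{K^2}\Big\}\frac{|\hat f(k)|^2}{\omega_N(k)}\le C\,\frac{\log(N/K)}{\log K}\,\big(\hat f(0)^2+[f]^2\big)\,.
\end{equation*}
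\end{lemma}

\begin{proof}
For an integer $1\le r\le K$, let $S(r)=\sum_{|k|_\infty<r}|\hat f(k)|^2$. The periodic sequence $|\hat f|^2$ is the Fourier transform of a nonnegative function, and $\iota_r\ge0$. Therefore $\sum_{k\in\bb Z^2}\hat\iota_r(k-k_0)|\hat f(k)|^2$ is largest at $k_0=0$. It follows that the sum of $|\hat f|^2$ over any square $\{|k-k_0|_\infty\le r/2\}$ is at most $4S(r)$.

Covering the frequencies by such squares with $r=K$, we bound the left hand side of the lemma by $CK^{-2}S(K)\log(N/K)$. Covering $\{|k|_\infty<K\}$ by smaller squares, we get $K^{-2}S(K)\le Cr^{-2}S(r)$. The sum of $r^{-2}S(r)$ over dyadic $r\le K$ is at most $C(\hat f(0)^2+[f]^2)$, and it has at least $\log K$ terms.
\end{proof}

\subsection{Local equilibrium}

Let $\mc P$ be the compact space of probabilities on $\bb N\cup\{\infty\}$, and put $g(\infty)=1$. For $\mathfrak p\in\mc P$, define the continuous functions
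\begin{equation*}
d_n(\mathfrak p)=g(n+1)\,\mathfrak p(n+1)-\mathfrak p(g)\,\mathfrak p(n)\,,\qquad\Theta(\mathfrak p)=\sum_{n\ge0}2^{-n}d_n(\mathfrak p)^2\,.
\end{equation*}
Let $\Lambda_x=\{y:|y-x|_\infty\le L\}$, and let $\mathfrak p^x=\mathfrak p^x(\eta)$ be the empirical distribution of the numbers $\eta(y)$, $y\in\Lambda_x$. Denote by $D_x(\mu)$ the contribution to $D(\mu)$ of the bonds contained in $\Lambda_x$.

\begin{lemma}\label{ibp}
For every $\mu$, and every $f:\bb T^2_N\to\bb R$ with $\hat f(0)=M_N$,
\begin{gather}
\sum_{x,i}\big(\bb E_\mu\,g(\eta(x+e_i))-\bb E_\mu\,g(\eta(x))\big)^2\le CD(\mu)\,,\label{b1}\\
\bb E_\mu\<g(\eta),\eta-1-f\>_N\le CD(\mu)^{1/2}\big(\bb E_\mu[\eta-f]^2+N^{-2}\big)^{1/2}\,,\label{b2}\\
\bb E_\mu\,\Theta(\mathfrak p^x)\le C\big\{(LD_x(\mu))^{1/2}+L^{-2}\big\}\,.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
For any function $V$,
\begin{equation}\label{palm}
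\bb E_\mu\big[g(\eta(x))V(\eta-\delta_x)\big]=\sum_\xi\mathfrak a_x(\xi)^2V(\xi)\,.
\end{equation}
In particular $\|\mathfrak a_x\|^2_{\ell^2}\le g^*$. By the Schwarz inequality, the values of \eqref{palm} at two sites $y$, $y'$ differ by at most $C\|V\|_\infty\|\mathfrak a_y-\mathfrak a_{y'}\|_{\ell^2}$. The choice $V=1$ gives \eqref{b1}.

Write $U^\xi=U_{\xi-f}$, so that $-\Delta_NU^\xi=\xi-f+N^{-2}$ when $\xi$ has one particle less than $\eta$. By \eqref{palm} and a summation by parts, the left hand side of \eqref{b2} is at most
\begin{equation*}
\sum_\xi\sum_{x,i}\big(\mathfrak a_{x+e_i}(\xi)^2-\mathfrak a_x(\xi)^2\big)\big(U^\xi(x+e_i)-U^\xi(x)\big)\,.
\end{equation*}
Factor the difference of squares, apply the Schwarz inequality, and use \eqref{palm} again to return to $\mu$. By \eqref{grad}, the increments of $U^{\eta-\delta_y}$ and $U^\eta$ differ by $O(N^{-2})$. This proves \eqref{b2}.

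For \eqref{b3}, write $d_n=d_n(\mathfrak p^x)$ as
\begin{equation*}
d_n=\frac1{|\Lambda_x|^2}\sum_{y,y'\in\Lambda_x}\Big[g(\eta(y))\one\{\eta(y)=n+1\}-g(\eta(y'))\one\{\eta(y)=n\}\Big]\,.
\end{equation*}
This function is bounded by $g^*$, and it changes by $O(L^{-2})$ when a particle is removed. Multiply by $d_n$ and take expectations. Up to $O(L^{-2})$, the term of index $y\ne y'$ is the difference of the values of \eqref{palm} at $y$ and $y'$, for $V(\xi)=d_n(\mathfrak p^x(\xi))\one\{\xi(y)=n\}$. The diagonal contributes $O(L^{-2})$. Joining $y$ to $y'$ by a path in $\Lambda_x$, we have $\|\mathfrak a_y-\mathfrak a_{y'}\|_{\ell^2}^2\le4LD_x(\mu)$. The bound obtained for $\bb E_\mu d_n^2$ is uniform in $n$, and \eqref{b3} follows.
\end{proof}

\begin{lemma}\label{static}
Let $b(n)=(n-1)g(n)$. For $0<\delta<1$ there is $C_\delta$ such that every $\mathfrak p\in\mc P$ with finite mean $r$ satisfies
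\begin{gather*}
\mathfrak p(g)\le1+\delta+C_\delta\Theta(\mathfrak p)\,,\\
\Psi(r)+\Psi^*\big(\mathfrak p(g)\wedge(1-\delta)\big)\le\mathfrak p(b)+\delta(1+r)+C_\delta\Theta(\mathfrak p)\,.
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that $\Theta(\mathfrak p)=0$ and let $p=\mathfrak p(g)$. Summing the relations $d_n=0$ gives $(p-1)\mathfrak p(\infty)=0$. Thus either $\mathfrak p(\infty)>0$ and $p=1$, or $\mathfrak p(\infty)=0$ and $\mathfrak p=\nu_p$. In both cases $p\le1$, and the first inequality follows by compactness.

For $0\le s\le1$, let $w_s(n)=b(n)+(\delta-s)n$ and $w_s(\infty)=\infty$. By \eqref{hg}, $w_s(n)\to\infty$ as $n\to\infty$, uniformly in $s$. Hence
\begin{equation*}
\Xi(\mathfrak p,s)=-\mathfrak p(w_s)-\Psi^*(s)+\Psi^*\big(\mathfrak p(g)\wedge(1-\delta)\big)
\end{equation*}
is upper semicontinuous and bounded above on $\mc P\times[0,1]$. If $\Theta(\mathfrak p)=0$, then $\Xi=-\infty$ unless $\mathfrak p=\nu_p$ with $r=R(p)<\infty$. In that case $\mathfrak p(b)=pr$, so that
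\begin{equation*}
\Xi\le sr-\Psi^*(s)+\Psi^*(p)-pr\le\Gamma(r,p)=0\,.
\end{equation*}
By compactness, $\Xi\le\delta+C_\delta\Theta$ everywhere. The supremum over $s$ gives the second inequality.
\end{proof}

\subsection{Proof of Proposition \ref{coarse}}

Put
\begin{equation*}
\ell=\log N\,,\qquad K=\lfloor N/\ell\rfloor\,,\qquad L=\lfloor\ell^{1/2}\rfloor\,,\qquad h=T/L\,.
\end{equation*}
For $f:\bb T^2_N\to\bb R$, define the trigonometric polynomial
\begin{equation*}
\K f(u)=N^{-2}\sum_x\iota_K(u-x/N)\,\frac1{|\Lambda_x|}\sum_{y\in\Lambda_x}f(y)\,.
\end{equation*}
The weights $N^{-2}\iota_K(u-x/N)$ add up to one and are at most $\ell^{-2}$. The operator $\K$ multiplies $\hat f(k)$ by a real even factor $\hat\K(k)$. This factor vanishes for $|k|_\infty\ge K$, and it satisfies $|\hat\K|\le1$ and $|1-\hat\K(k)|\le C|k|/K$. Let $\K^*$ be the adjoint, $\<\K f,H\>=\<f,\K^*H\>_N$.

\smallskip\noindent{\it Step 1: conditioning.}
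Partition the trajectories according to the real and imaginary parts of $\hat\eta_{ih}(k)$, $0\le i\le L$, $|k|_\infty<K$, rounded to multiples of $1/N$. The number of cells is $\exp O(LK^2\log N)=\exp o(N^2)$. Let $Q=Q_N$ be $\bb P^E_N$ conditioned on the intersection of $\mc A_N$ with a cell, chosen so that this intersection has the largest probability. Then $a_N:=N^{-2}\mc H(Q|\bb P^E_N)\le a+o(1)$.

Let $\mc N_{x,e}(t)$ count the jumps from $x$ to $x+e$. Since $\sum_ez_{x,e}=0$,
\begin{equation}\label{rn}
\log\frac{d\bb P^E_N}{d\bb P_N}=\sum_{x,e}\int_0^T\log(1+z_{x,e})\,d\mc N_{x,e}\,.
\end{equation}
As $\sum_{x,e}z_{x,e}^2\le C$, the second moment of this density under $\bb P_N$ is at most $e^{CN^2}$. By \eqref{ei}, $\mc H(Q|\bb P_N)\le CN^2$, and Lemma \ref{apriori} applies.

Let $\bar\eta_t=\bb E_Q\eta_t$ and $\bar g_t=\bb E_Q\,g(\eta_t)$. We claim that
\begin{equation}\label{conc}
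\int_0^T\bb E_Q\big[\eta_t-\K^*\K\bar\eta_t\big]^2\,dt\to0\,.
\end{equation}
Indeed, $\eta_t-\K^*\K\bar\eta_t$ is the sum of $\eta_t-\K^*\K\eta_t$ and of the images under $\K^*\K$ of $\eta_t-\eta_{\underline t}$, $\eta_{\underline t}-\bar\eta_{\underline t}$ and $\bar\eta_{\underline t}-\bar\eta_t$. By Lemmas \ref{high} and \ref{apriori}, the first term contributes $O(\log\ell/\log K)$. The second and the fourth contribute $O(h)$, by Lemma \ref{apriori} and Jensen's inequality. The third contributes $O(N^{-2}\log N)$, by the definition of the cells.

\smallskip\noindent{\it Step 2: the equation.}
Let $q_{x,e}(dt)=N^{-2}\bb E_Q\,\mc N_{x,e}(dt)$ and $p_{x,e}=\bar g_t(x)(1+z_{x,e})$. For bounded deterministic $w_{x,e}(t)$, the exponential martingale of $\sum\int w\,d\mc N$ under $\bb P^E_N$ and \eqref{ei} give
\begin{equation*}
\sum_{x,e}\Big\{\int_0^Tw_{x,e}\,dq_{x,e}-\int_0^Tp_{x,e}\,(e^{w_{x,e}}-1)\,dt\Big\}\le a_N\,.
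\end{equation*}
Optimizing over $w$, we find that $q_{x,e}$ has a density, denoted by the same letter, and that $\sum\int\{q\log(q/p)-q+p\}\,dt\le a_N$. The integrand is at least $y^2/(2(p+|y|))$, where $y=q-p$. Put $\kappa=\ell^{-1/2}$, $y'=y\one\{|y|\le\kappa\}$ and $y''=y-y'$. For $N$ large,
\begin{equation}\label{split}
\sum_{x,e}\int_0^T\frac{(y'_{x,e})^2}{2(\bar g_t(x)+2\kappa)}\,dt\le a_N\,,\qquad\sum_{x,e}\int_0^T|y''_{x,e}|\,dt\le\frac{Ca_N}\kappa\,.
\end{equation}

Let $\vf^\circ_t=\K\bar g_t$. By \eqref{b1} and Lemma \ref{apriori}, $\iint|\nabla\vf^\circ|^2\le C$. Fix a smooth function $H$ with $\|\nabla H\|_2\le1$, and let $G$ be the trigonometric polynomial with coefficients $\hat\K\hat H$. Its restriction to the lattice is $\K^*H$, so
\begin{equation*}
\<\K\bar\eta_t-\K\eta^N,H\>=\int_0^t\sum_{x,e}q_{x,e}(s)\Big[G\Big(\frac{x+e}N\Big)-G\Big(\frac xN\Big)\Big]\,ds\,.
\end{equation*}
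We insert $q=\bar g+\bar gz+y'+y''$ and examine the four terms.

On the support of $\hat\K$, the symbols of $\Delta_N$ and of the centered discrete gradient agree with those of $\Delta$ and $\nabla$ up to a relative error $O(\ell^{-2})$. Moreover, $\K(\bar gE)-E\,\K\bar g\to0$ uniformly. The first two terms therefore give
\begin{equation*}
\int_0^t\big\{\<\vf^\circ_s,\Delta H\>+\<\vf^\circ_sE_s,\nabla H\>\big\}\,ds+o(1)\,.
\end{equation*}
The third term is exactly $\int_0^t\<F^\circ_s,\nabla H\>\,ds$, where
\begin{equation*}
F^\circ=\sum_eY_e\,e\,,\qquad Y_e(u)=\int_0^1\K(Ny'_{\cdot,e})(u-\theta e/N)\,d\theta\,.
\end{equation*}
Since $\|\nabla G\|_\infty\le CK$ in dimension two, \eqref{split} bounds the fourth term by $CK/(N\kappa)\to0$. These errors are uniform in $t$ and $H$. By \eqref{ic}, $\K\eta^N$ is bounded in $L^2$ and converges weakly to $\gamma$, hence it converges in $H^{-1}$. In conclusion,
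\begin{equation}\label{eq0}
\sup_{t\le T}\Big\|\K\bar\eta_t-\gamma-\int_0^t\big\{\Delta\vf^\circ-\nabla\cdot(\vf^\circ E+F^\circ)\big\}\,ds\Big\|_{-1}\to0\,.
\end{equation}

By Bernstein's inequality, $\vf^\circ$ varies by $O(1/\ell)$ over distances $1/N$. The function $(Y,p)\mapsto Y^2/p$ is convex, and $|F^\circ|^2\le2\sum_eY_e^2$. Thus Jensen's inequality and \eqref{split} yield
\begin{equation}\label{cost0}
\iint\frac{|F^\circ|^2}{4(\vf^\circ+3\kappa)}\le a_N\,.
\end{equation}

\smallskip\noindent{\it Step 3: the relation between density and jump rate.}
Call $t$ good if $D(\mu_t)\le\ell^{1/4}$. The other times have total measure $O(\ell^{-1/4})$. Since $\sum_xD_x\le CL^2D$, at a good time \eqref{b3} gives, for every $u$,
\begin{equation*}
N^{-2}\sum_x\iota_K(u-x/N)\,\bb E_Q\Theta(\mathfrak p^x)\le C\big\{(L^3\ell^{-2}D(\mu_t))^{1/2}+L^{-2}\big\}\le C_2\,\ell^{-1/8}\,.
\end{equation*}
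Let $\delta=\delta_N\to0$ so slowly that $C_\delta C_2\ell^{-1/8}\le\delta$, and define
\begin{equation*}
m^N=\frac M{M_N}\K\bar\eta\,,\qquad\vf^N=(1-6\delta)\,\vf^\circ\,\one\{t\text{ good}\}\,,\qquad F^N=F^\circ\,\one\{t\text{ good}\}\,.
\end{equation*}

Fix a good time. Let $\psi(u)$ be the average of $\bb E_Q[\mathfrak p^x(g)\wedge(1-\delta)]$ with the weights $N^{-2}\iota_K(u-x/N)$. Averaging Lemma \ref{static} and using the convexity of $\Psi$ and $\Psi^*$, we obtain
\begin{equation*}
\vf^\circ\le\psi+3\delta\,,\qquad\Psi(\K\bar\eta)+\Psi^*(\psi)\le\K\big(\bb E_Q\,b(\eta)\big)+\delta\,(2+\K\bar\eta)\,.
\end{equation*}
The first inequality shows that $\vf^N\le(1-6\delta)\psi+6\delta\cdot\frac12$. Hence $\vf^N\le1$ and $\Psi^*(\vf^N)\le\Psi^*(\psi)+6\delta\Psi^*(1/2)$. We integrate the second inequality in $u$ and note that $\<\K\bar\eta,\vf^\circ\>=\bb E_Q\<g(\eta),\K^*\K\bar\eta\>_N$. This gives
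\begin{equation*}
\int\Gamma(\K\bar\eta_t,\vf^N_t)\,du\le\bb E_Q\big\<g(\eta_t),\,\eta_t-1-\K^*\K\bar\eta_t\big\>_N+C\delta\,.
\end{equation*}
By \eqref{b2}, Lemma \ref{apriori} and \eqref{conc}, the integral of the left hand side over the good times tends to $0$. At the other times $\Gamma(m^N,0)\le m^N$. As $M_N\to M$, (A3) follows.

Condition (A1) is clear, and (A2) follows from \eqref{cost0}. The fields $\nabla\vf^\circ$ and $F^\circ$ are bounded in $L^2(\Omega_T)$. Thus the replacement of $(\vf^\circ,F^\circ)$ by $(\vf^N,F^N)$ changes the integral in \eqref{eq0} by $o(1)$. Since $\|\K\bar\eta_t\|_{-1}$ is bounded by Lemma \ref{apriori}, we get $\sup_t\|m^N_t-\lambda^N_t\|_{-1}\to0$, which contains (A4).

\smallskip\noindent{\it Step 4: conclusion.}
Fix a frequency $k$. By the choice of the cell, $Q$-almost surely $|\hat\eta_{ih}(k)-\hat m^N_{ih}(k)|=o(1)$, uniformly in $i$. The paths $\lambda^N$ are equicontinuous in $H^{-1}$ and uniformly close to $m^N$. By the last claim of Lemma \ref{apriori}, $\sup_t|\hat\eta_t(k)-\hat m^N_t(k)|\to0$ in probability. These coefficients are bounded uniformly in $k$, and \eqref{close} follows.

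Suppose now that $a=0$. By \eqref{rn},
\begin{equation*}
N^{-2}\mc H(Q|\bb P_N)=a_N+\sum_{x,e}\int_0^T(p_{x,e}+y_{x,e})\log(1+z_{x,e})\,dt\,.
\end{equation*}
By \eqref{split}, $y$ contributes at most $C\{a_N^{1/2}+a_N/(N\kappa)\}\to0$. By Taylor's formula, $p$ contributes $\frac14\int_0^T\<\bar g_t,|E_t|^2\>_N\,dt+O(1/N)$, which equals $\frac14\iint\vf^N|E|^2+o(1)$. This proves \eqref{ent}. \qed

\section{Density of smooth fields}\label{sec4}

The result of this section shows that approximate solutions are no cheaper than true solutions driven by smooth fields.

\begin{proposition}\label{dens}
Let $(m^j,\vf^j,F^j)$ be an approximate solution with field $0$ and cost $a$. There exist smooth fields $E^j$ such that
\begin{equation*}
\limsup_{j\to\infty}\mc S_T(E^j)\le a\,,\qquad\lim_{j\to\infty}\sup_{t\le T}\|\rho^{E^j}_t-\lambda^j_t\|_{-2}=0\,.
\end{equation*}
\end{proposition}

We may assume that $\vf^j$ and $F^j$ are smooth and that $\max\vf^j<1$. Indeed, first multiply $\vf^j$ by $1-1/j$, which preserves (A3) by \eqref{G2}. Then mollify $\vf^j$ and $F^j$, extended by zero outside $[0,T]$. For fixed $j$, the mollifications converge in $L^2H^1$ and in $L^2$ respectively, and $\Gamma(m^j,\cdot)$ is Lipschitz on $[0,1-1/j]$ with an integrable constant. A fine enough mollification thus preserves (A1)--(A4) and changes $\lambda^j$ by $o(1)$ in $C([0,T],H^{-1})$.

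From now on we omit the index $j$. For $\tau>0$, let
\begin{equation*}
(\Av_\tau f)_t=\frac1\tau\int_0^te^{-(t-s)/\tau}f_s\,ds\,.
\end{equation*}
This operator contracts the $L^1$ and $L^2$ norms in time.

\begin{lemma}\label{square}
For $J,P\in L^2(\Omega_T,\bb R^2)$,
\begin{equation*}
\int_0^\infty\Big|\iint\Av_\tau J\cdot(P-\Av_\tau P)\Big|\,\frac{d\tau}\tau\le C\,\|J\|_{L^2(\Omega_T)}\|P\|_{L^2(\Omega_T)}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Extend $J$ and $P$ by zero, and write the integral over $[0,T]$ as the integral over $\bb R$ minus the integral over $(T,\infty)$. On $\bb R$, the operator $\Av_\tau$ is the Fourier multiplier $(1+i\tau\omega)^{-1}$. The first part is then handled by Plancherel's identity, since $\int_0^\infty\tau|\omega|(1+\tau^2\omega^2)^{-1}\,d\tau/\tau=\pi/2$ for $\omega\ne0$.

The second part equals $-(\tau/2)\<(\Av_\tau J)_T,(\Av_\tau P)_T\>$. With $s=1/\tau$, the integral $\int_0^\infty\|(\Av_\tau J)_T\|_2^2\,d\tau$ is the squared $L^2(ds)$ norm of the Laplace transform of $t\mapsto J_{T-t}$. The Laplace transform is bounded on $L^2(\bb R_+)$, and the Schwarz inequality completes the proof.
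\end{proof}

Given $\tau$ and a smooth function $\vf^*:\bb T^2\to(0,1)$, write $\Av=\Av_\tau$ and define
\begin{equation*}
\bar m=e^{-t/\tau}\gamma+\Av m\,,\qquad\bar\vf=e^{-t/\tau}\vf^*+\Av\vf\,,\qquad\bar F=e^{-t/\tau}\nabla\vf^*+\Av F\,.
\end{equation*}
The functions $\bar\vf$, $\bar F$ are smooth, $0\le\bar\vf<1$, and
\begin{gather}
\tau\,\partial_t\bar m=m-\bar m\,,\qquad\tau\,\partial_t\bar\vf=\vf-\bar\vf\,,\label{ode}\\
\partial_t\bar m=\Delta\bar\vf-\nabla\cdot\bar F+\mathfrak r\,,\qquad\mathfrak r=\tau^{-1}(1-\Av)(m-\lambda)\,.\label{bareq}
\end{gather}
The remainder $\mathfrak r_t$ has mean zero.

Averaging on the scale $\tau$ creates a defect $\iint\Gamma$ of order $\tau$ at most. The next lemma shows that, on a suitable scale, the defect is much smaller than $\tau$.

\begin{lemma}\label{aver}
Let $0<\beta<1$. One can choose $\vf^*$, with $\int\Gamma(\gamma,\vf^*)\,du\le\beta$, and numbers $\tau=\tau^j\le\beta$, bounded away from $0$, so that for every $\delta>0$
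\begin{gather*}
\limsup_j\frac1\tau\iint\Gamma(\bar m,\bar\vf)\le C\beta\,,\qquad\limsup_j\iint\frac{|\bar F|^2}{4(\bar\vf+\delta)}\le a+\frac\beta\delta\,,\\
\lim_j\|\mathfrak r\|_{L^2H^{-1}}=0\,,\qquad\limsup_j\sup_t\|\bar m_t-\lambda_t\|_{-1}\le C\sqrt\beta\,.
\end{gather*}
The constant $C$ does not depend on $\beta$.
\end{lemma}

\begin{proof}
By convexity, $\Gamma(\gamma,(1-2\theta)\Phi(\gamma)+\theta)\le2\theta\,\Gamma(\gamma,1/2)$. For $\theta$ small, a fine mollification of $(1-2\theta)\Phi(\gamma)+\theta$ is a suitable $\vf^*$. Choose $\tau_2\le\beta$ with $\tau_2\|\nabla\vf^*\|_2^2\le\beta^2$, and put $\tau_1=e^{-1/\beta}\tau_2$. The fields $J=F-\nabla\vf$ and $P=\nabla\vf$ are bounded in $L^2(\Omega_T)$. By Lemma \ref{square}, there is $\tau^j\in[\tau_1,\tau_2]$ such that
\begin{equation}\label{pig}
\Big|\iint\Av J\cdot(P-\Av P)\Big|\le C\beta\,.
\end{equation}

The claim on $\mathfrak r$ follows from (A4). We have $\bar m-\lambda=\Av(m-\lambda)+\tau\nabla\cdot\Av J$, and $\Av$ maps $L^2$ into $L^\infty$ in time with norm at most $\tau^{-1/2}$. This gives the bound on $\bar m-\lambda$. By Jensen's inequality,
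\begin{equation*}
\frac{|\bar F|^2}{\bar\vf+\delta}\le e^{-t/\tau}\,\frac{|\nabla\vf^*|^2}\delta+\Av\Big(\frac{|F|^2}{\vf+\delta}\Big)\,,
\end{equation*}
which gives the bound on the cost.

It remains to estimate the defect. By \eqref{ode} and convexity, $\tau\partial_t\Psi(\bar m)\le\Psi(m)-\Psi(\bar m)$, and likewise for $\Psi^*(\bar\vf)$. Moreover, $\tau\partial_t(\bar m\bar\vf)=m\vf-\bar m\bar\vf-(m-\bar m)(\vf-\bar\vf)$. Therefore
\begin{equation*}
\tau\,\partial_t\Gamma(\bar m,\bar\vf)+\Gamma(\bar m,\bar\vf)\le\Gamma(m,\vf)+(m-\bar m)(\vf-\bar\vf)\,.
\end{equation*}
Integrate over $\Omega_T$, and recall that $m-\bar m=\tau(\mathfrak r-\nabla\cdot\Av J)$ and $\nabla(\vf-\bar\vf)=P-\Av P-e^{-t/\tau}\nabla\vf^*$. By (A3), \eqref{pig} and the choice of $\tau_2$, we get $\tau^{-1}\iint\Gamma(\bar m,\bar\vf)\le C\beta+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dens}]
Fix a small $\eps>0$, put $\delta=\eps^2$, fix $0<\beta\le\delta$, and apply Lemma \ref{aver}. Let $\Phi_n$ and $\gamma_n$ be the smooth approximations of $\Phi$ and $\gamma$ introduced in Section \ref{sec7}. Let $R_n=\Phi_n^{-1}$, so that $R_n\to R$ pointwise on $(0,1)$. In this proof, $o(1)$ denotes a quantity which vanishes as $n\to\infty$ and then $j\to\infty$. Constants do not depend on $\beta$, and they depend on $\eps$ only when so indicated.

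\smallskip\noindent{\it Step 1: the solution driven by $\bar F$.}
Let $\sigma$ be the smooth solution of
\begin{equation*}
\partial_t\sigma=\Delta\Phi_n(\sigma)-\nabla\cdot\bar F\,,\qquad\sigma_0=\gamma_n\,.
\end{equation*}
It may take negative values, and it is bounded uniformly in $n$ by the maximum principle. By \eqref{bareq},
\begin{equation*}
\frac12\frac d{dt}\|\bar m-\sigma\|_{-1}^2\le-\<\bar m-\sigma,\bar\vf-\Phi_n(\sigma)\>+\|\mathfrak r\|_{-1}\|\bar m-\sigma\|_{-1}\,.
\end{equation*}
Replace $\Phi_n$ by $\Phi$, with an error which vanishes as $n\to\infty$, and use \eqref{G3}. Gronwall's inequality and Lemma \ref{aver} yield
\begin{equation}\label{s1}
\sup_t\|\bar m_t-\sigma_t\|_{-1}^2+\iint\big\{\Gamma(\bar m,\Phi(\sigma))+\Gamma(\sigma,\bar\vf)\big\}\le C\beta\tau+o(1)\,.
\end{equation}

Let $\mc B=\{\Phi(\sigma)\le\bar\vf-\delta/2\}$. On this set, $\Gamma(\sigma,\bar\vf)\ge\delta^2/(8g^*)$ by \eqref{G1}. Since $\Phi(\sigma)\le1-\delta/2$ there, we also have
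\begin{equation*}
\Gamma(\bar m,\Phi(\sigma))\ge\Psi(\bar m)-(1-\delta/2)\,\bar m\ge\delta\bar m/4-\Psi^*(1-\delta/4)\,.
\end{equation*}
Hence $1+\bar m$ is bounded on $\mc B$ by $C_\eps$ times the integrand of \eqref{s1}, and
\begin{equation}\label{bad}
\frac1\tau\iint(1+\bar m)\,\one_{\mc B}\le C_\eps\beta+o(1)\,.
\end{equation}

\smallskip\noindent{\it Step 2: a supersolution with large mobility.}
Let $\vartheta:\bb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For a constant $A>0$, let $\zeta$ solve
\begin{gather*}
\partial_t\zeta=\Delta v-\nabla\cdot\bar F+f_1+f_2\,,\qquad v=\Phi_n(\zeta)\,,\\
f_1=A\,\vartheta\Big(\frac{v-\bar\vf+3\delta}\delta\Big)\,,\qquad f_2=A\,\vartheta\Big(\frac{v-\eps}\eps\Big)\,.
\end{gather*}
The initial datum $\zeta_0$ is a smooth function which exceeds $\gamma_n\vee R_n(\eps\vee(\vf^*-\delta))$ strictly, and by at most $\eps$. By \eqref{G1}, the set $\{\Phi_n(\gamma_n)<\vf^*-\delta\}$ has measure at most $2g^*\beta/\delta^2+o(1)$. Therefore
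\begin{equation}\label{init}
\int(\zeta_0-\gamma_n)\,du\le C\eps+C_\eps\beta+o(1)\,.
\end{equation}

By comparison, $\zeta\ge\sigma$. We claim that, for $A$ large depending on all the other parameters,
\begin{equation}\label{barrier}
v>\eps\vee(\bar\vf-3\delta)\quad\text{on }\Omega_T\,.
\end{equation}
This holds at $t=0$. Consider a point of equality at the first time at which it fails. There $v=w$, where $w$ is one of the smooth functions $\eps$ and $\bar\vf-3\delta$. At this point $v\in[\eps,1-3\delta]$, $\partial_tv\le\partial_tw$, $\Delta v\ge\Delta w$ and $f_1+f_2\ge A$. The equation gives $A\le R_n'(v)\partial_tw-\Delta w+\nabla\cdot\bar F$, which is impossible for $A$ large.

By \eqref{barrier}, $\bar\vf+\delta\le(1+4\eps)v$. Hence, by Lemma \ref{aver},
\begin{equation}\label{costz}
\iint\frac{|\bar F|^2}{4v}\le(1+4\eps)\Big(a+\frac\beta\delta\Big)+o(1)\,.
\end{equation}

\smallskip\noindent{\it Step 3: the injected mass.}
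Let $\psi=(\bar\vf-\delta-v)_+$. This function lies in $[0,1]$, and it is at least $\delta$ where $f_1>0$. Since $\zeta\ge\sigma$, it vanishes outside $\mc B$ for $n$ large. Subtracting \eqref{bareq} from the equation of $\zeta$ and testing against $\psi$, we obtain
\begin{equation*}
\<\partial_t\zeta-\partial_t\bar m,\psi\>=\|\nabla\psi\|_2^2+\<f_1+f_2,\psi\>-\<\mathfrak r,\psi\>\ge\delta\int f_1\,du-\tfrac14\|\mathfrak r\|_{-1}^2\,.
\end{equation*}
We bound the left hand side. As $m\ge0$, \eqref{ode} gives $-\psi\,\partial_t\bar m\le\tau^{-1}\bar m\one_{\mc B}$. Next, the function $B=\int_\zeta^\infty(\bar\vf-\delta-\Phi_n(s))_+\,ds$ is nonnegative and vanishes at $t=0$. Since $\zeta\ge0$ and $|\partial_t\bar\vf|\le1/\tau$,
\begin{equation*}
\partial_tB\le-\psi\,\partial_t\zeta+\tau^{-1}R_n(1-\delta)\,\one\{\psi>0\}\,.
\end{equation*}
Thus $\iint\psi\,\partial_t\zeta\le C_\eps\tau^{-1}\iint\one_{\mc B}$. In view of \eqref{bad},
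\begin{equation}\label{f1}
\iint f_1\le C_\eps\beta+o(1)\,.
\end{equation}

To estimate $f_2$, let $\chi(p)=(\log(\sqrt\eps/p))_+$ and $\mathfrak h(r)=\int_r^\infty\chi(\Phi_n(s))\,ds\ge0$. Then
\begin{align*}
\frac d{dt}\int\mathfrak h(\zeta)\,du&=\int\one\{v<\sqrt\eps\}\,\frac{\bar F\cdot\nabla v-|\nabla v|^2}v\,du-\int\chi(v)(f_1+f_2)\,du\\
&\le\int\frac{|\bar F|^2}{4v}\,du-\log\Big(\frac1{2\sqrt\eps}\Big)\int f_2\,du\,,
\end{align*}
because $v\le2\eps$ where $f_2>0$. For $n$ large, $\mathfrak h(\zeta_0)\le|\log\eps|\,R_n(\sqrt\eps)\le C$. By \eqref{costz}, $\iint f_2\le C/|\log\eps|+o(1)$. Together with \eqref{init} and \eqref{f1}, this shows that
\begin{equation}\label{mass}
\sup_t\Big\{\int\zeta_t\,du-M\Big\}\le\frac C{|\log\eps|}+C_\eps\beta+o(1)\,.
\end{equation}

\smallskip\noindent{\it Step 4: the field.}
Let $E=\bar F/v$. This field is smooth, and $|E|\le\|\bar F\|_\infty/\eps$ uniformly in $n$. Let $\rho^n$ be the smooth solution of
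\begin{equation*}
\partial_t\rho^n=\Delta\Phi_n(\rho^n)-\nabla\cdot(\Phi_n(\rho^n)E)\,,\qquad\rho^n_0=\gamma_n\,.
\end{equation*}
By the choice of $E$, $\zeta$ is a supersolution of this equation, so that $0\le\rho^n\le\zeta$. In particular,
\begin{equation*}
\iint\Phi_n(\rho^n)|E|^2\le\iint\frac{|\bar F|^2}v\,.
\end{equation*}
Both $\rho^n_t$ and $\sigma_t$ lie below $\zeta_t$ and have mass $M$. Hence $\|\rho^n_t-\sigma_t\|_1$ is at most twice the left hand side of \eqref{mass}.

Since $E$ is bounded uniformly in $n$, \eqref{approx} allows us to replace $\rho^n$ by $\rho^E$ and $\Phi_n(\rho^n)$ by $\Phi(\rho^E)$ as $n\to\infty$. Collecting \eqref{s1}, \eqref{costz}, \eqref{mass} and Lemma \ref{aver}, we obtain
\begin{gather*}
\mc S_T(E)\le(1+4\eps)(a+\beta/\eps^2)+o(1)\,,\\
\sup_t\|\rho^E_t-\lambda_t\|_{-2}\le C/|\log\eps|+C_\eps\sqrt\beta+o(1)\,.
\end{gather*}
Let $\beta\downarrow0$ and then $\eps\downarrow0$. A diagonal argument provides the fields $E^j$.
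\end{proof}

\section{The rate function $I_T(\cdot|\gamma)$}\label{sec5}

We now establish compactness of the level sets, and then Theorems \ref{th2} and \ref{th3}.

\begin{lemma}\label{compact}
For every $a$, the set $\{\rho^E:\mc S_T(E)\le a\}$ is relatively compact in $C([0,T],\mc M)$. The functional $I_T(\cdot|\gamma)$ is lower semicontinuous and its level sets are compact.
\end{lemma}

\begin{proof}
By \eqref{weak}, for smooth $G$ and $s<t$,
\begin{equation*}
|\<\rho^E_t-\rho^E_s,G\>|\le(t-s)\|\Delta G\|_\infty+2\sqrt{a(t-s)}\,\|\nabla G\|_\infty\,.
\end{equation*}
The first claim follows from the Arzel\`a--Ascoli theorem. Lower semicontinuity follows from the definition by a diagonal argument. The level set $\{I_T\le a\}$ is therefore closed, and it is contained in the closure of $\{\rho^E:\mc S_T(E)\le a+1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{weak} and Young's inequality, $I^0_T(\rho^E|\gamma)\le\mc S_T(E)$. Every lower semicontinuous functional below $I^0_T$ is thus below $I_T$.

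Conversely, let $a=I^0_T(\rho|\gamma)<\infty$ and $\vf=\Phi(\rho)$. The part of the variational formula which is linear in $G$ is bounded by $2(a\iint\vf|\nabla G|^2)^{1/2}$. By the Riesz theorem it equals $\iint\vf\,V\cdot\nabla G$, for a field $V$ with $\iint\vf|V|^2\le4a$. Then \eqref{lam} holds with $\lambda=\rho$, $E=0$ and $F=\vf V$. The constant sequence $(\rho,\vf,F)$ is an approximate solution with field $0$ and cost $a$. By Proposition \ref{dens}, $I_T(\rho|\gamma)\le a$.

Finally, suppose that $\mc S_T(E^j)\to0$. Apply Lemma \ref{stab} with field $0$, $m=\lambda=\rho^{E^j}$, $\vf=\Phi(m)$ and $F=\vf E^j$. It shows that $\rho^{E^j}$ converges to the weak solution with $E=0$. This identifies the zero set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The formula for $I^0_T$ follows by completing the square, the supremum being approached by smooth approximations of $G=\frac12\log\Phi(\gamma)$. The constants below do not depend on $T$.

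\smallskip\noindent{\it The upper estimate.}
Let $\alpha=\min\gamma>0$ and $\mu_{-1}=\gamma-\alpha$. Divide $\bb T^2$ into $j^2$ squares of side $1/j$. For $n\ge0$, let $r_n=(2j)^{-1}\exp\{-2^nj^2\}$. Define $\mu_n$ by spreading the $\mu_{-1}$-mass of each square uniformly over the concentric disc of radius $r_n$.

In dimension two, the means of a function $G$ over a square and over its disc differ by at most $C(1+\log(1/jr_n))^{1/2}$ times the $L^2$ norm of $\nabla G$ on the square. Each square has mass at most $Cj^{-2}$. Summing over the squares, we get $\|\mu_n\|_{-1}^2\le C2^n$.

Let $w_n$ be equal to $1$ on the discs of radius $r_n$, to $0$ outside the concentric discs of radius $1/(2j)$, and harmonic in between. Then $\|\nabla w_n\|_2^2=2\pi2^{-n}$ and $\int w_n\le Cj^{-2}$. Put $w_{-1}=w_0$. For $t=2^n-1+2^ns$, with $n\ge0$ and $0\le s<1$, define
\begin{equation*}
m_t=\alpha+(1-s)\mu_{n-1}+s\mu_n\,,\qquad\vf_t=(1-\theta)\max\{\Phi(m^0_t),w_{n-1}\}\,.
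\end{equation*}
Here $0<\theta\le1/2$, and $m^0_t=\alpha+(1-t)_+\mu_{-1}$ is the fluid part of $m_t$. Let $F=\nabla\vf-\nabla\Delta^{-1}\partial_tm$, so that $\lambda=m$ in \eqref{lam} with $E=0$.

On the $n$-th time interval, which has length $2^n$, both $\|\nabla\vf_t\|_2^2$ and $\|\partial_tm_t\|_{-1}^2$ are at most $C2^{-n}$. Since $\vf\ge\Phi(\alpha)/2$, each interval contributes at most $C$ to $\iint|F|^2/\vf$. There are $O(\log T)$ intervals.

We have $\vf=1-\theta$ where $m>m^0$, and $|\vf-(1-\theta)\Phi(m^0)|\le w_{n-1}$. Using $\Phi\le1$, the Lipschitz continuity of $\Gamma(m^0,\cdot)$ on $[0,1-\theta]$, and \eqref{G2}, we find
\begin{equation*}
\Gamma(m,\vf)\le\Gamma(m^0,\vf)+\theta(m-m^0)\le\theta m+C_\theta w_{n-1}\,.
\end{equation*}
If $\theta\to0$ slowly as $j\to\infty$, we thus have an approximate solution with cost $C\log T$. Moreover, $m_t$ and $\gamma$ give the same mass to each square, so that $m\to\pi^\gamma$. Proposition \ref{dens} gives $I_T(\pi^\gamma|\gamma)\le C\log T$.

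\smallskip\noindent{\it The lower estimate.}
As $\Phi(\gamma)$ is not constant, $2c_0:=\int\Psi(\gamma)\,du-\Psi(M)>0$. Let $\rho=\rho^E$ be so close to $\pi^\gamma$ that $|\<\rho_t-\gamma,\Phi(\gamma)\>|\le c_0$ for all $t$. Put $\vf=\Phi(\rho)$ and $p=\int\vf_t\,du$. By convexity,
\begin{equation*}
\<\rho_t,\vf_t\>=\int\{\Psi(\rho_t)+\Psi^*(\vf_t)\}\,du\ge\int\Psi(\gamma)\,du-c_0+\Psi^*(p)\ge c_0+Mp\,.
\end{equation*}
Hence $y_t=\|\rho_t\|_{-1}$ satisfies $y_t\|\nabla\vf_t\|_2\ge\<\rho_t,\vf_t-p\>\ge c_0$. On the other hand, $|y'_t|\le\|\nabla\vf_t\|_2+\|\vf_tE_t\|_2$. By the energy estimate \eqref{energy},
\begin{equation*}
\int_0^T\Big\{(y'_t)^2+\frac{c_0^2}{y_t^2}\Big\}\,dt\le C\big(1+\mc S_T(E)\big)\,.
\end{equation*}
Let $Y=\max_ty_t$. The left hand side is at least $2c_0\log(Y/y_0)$, and also at least $c_0^2T/Y^2$. Distinguishing the cases $Y\ge T^{1/4}$ and $Y<T^{1/4}$, we get $\mc S_T(E)\ge c\log T$ for $T$ large.
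\end{proof}

\section{Large deviations}\label{sec6}

The two bounds of Theorem \ref{th1} follow from Propositions \ref{coarse} and \ref{dens}. The statement on level sets is in Lemma \ref{compact}.

\subsection{Upper bound}

Let $\mc C$ be closed, and let $-a$ be the upper limit of $N^{-2}\log\bb P_N[\pi^N\in\mc C]$. We may assume that $a<\infty$, and we pass to a subsequence along which the limit is attained.

Apply Proposition \ref{coarse} with $E=0$ and $\mc A_N=\{\pi^N\in\mc C\}$. It provides an approximate solution with cost $a$. By \eqref{close}, there are trajectories $\tilde\pi^N\in\mc C$ with $\sup_t\|\tilde\pi^N_t-\lambda^N_t\|_{-2}\to0$. By Proposition \ref{dens}, there are smooth fields $E^N$ such that
\begin{equation*}
\limsup_N\mc S_T(E^N)\le a\,,\qquad\sup_t\|\rho^{E^N}_t-\tilde\pi^N_t\|_{-2}\to0\,.
\end{equation*}
By Lemma \ref{compact}, a subsequence of $\rho^{E^N}$ converges uniformly to some $\pi$, and $I_T(\pi|\gamma)\le a$ by definition. The corresponding $\tilde\pi^N$ also converge to $\pi$, so that $\pi\in\mc C$. Thus $\inf_{\mc C}I_T(\cdot|\gamma)\le a$.

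\subsection{Lower bound}

Let $\mc O$ be open. By the definition of $I_T$, it suffices to show that
\begin{equation}\label{lb}
\liminf_{N\to\infty}N^{-2}\log\bb P_N[\pi^N\in\mc O]\ge-\mc S_T(E)
\end{equation}
for every smooth field $E$ such that $\rho^E\in\mc O$.

Apply Proposition \ref{coarse} with this field, with $\mc A_N$ the whole space and $a=0$. By (A2), $F^N\to0$ in $L^2(\Omega_T)$. Lemma \ref{stab} and (A1), (A3), (A4) then show that $\lambda^N\to\rho^E$ in $C([0,T],H^{-1})$ and $\vf^N\to\Phi(\rho^E)$ in $L^2(\Omega_T)$. By \eqref{close} and \eqref{ent},
\begin{equation*}
Q_N[\pi^N\in\mc O]\to1\,,\qquad N^{-2}\mc H(Q_N|\bb P_N)\to\mc S_T(E)\,.
\end{equation*}
The second inequality in \eqref{ei} gives \eqref{lb}. This completes the proof of Theorem \ref{th1}. \qed

\section{Existence and uniqueness of weak solutions}\label{sec7}

We collect here the facts on equation \eqref{int1} which were used above. Choose $0<c\le1$ such that $c\tanh r\le\Phi(r)$ for $r\ge0$. Let $\varrho_n$ be a smooth probability density supported in $[0,1/n]$, and set
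\begin{equation*}
\Phi_n=(1-1/n)\,\Phi*\varrho_n+(c/n)\tanh\,.
\end{equation*}
Then $\Phi_n$ is smooth, $\Phi_n'>0$, $\Phi_n(0)=0$, $|\Phi_n|\le1$, $\Phi_n\le\Phi$ on $\bb R_+$, and $\Phi_n\to\Phi$ uniformly. Let $\gamma_n$ be mollifications of $\gamma$. They are nonnegative, uniformly bounded, have mass $M$ and converge to $\gamma$ in $L^2$.

Consider the equation
\begin{equation}\label{reg}
\partial_t\rho=\Delta\Phi_n(\rho)-\nabla\cdot\big(\Phi_n(\rho)E+F\big)+f(t,u,\rho)
\end{equation}
with a smooth initial datum, smooth $E$ and $F$, and a smooth bounded $f$. By the maximum principle, its solutions satisfy
\begin{equation*}
\|\rho\|_\infty\le\|\rho_0\|_\infty+T\big(\|\nabla\cdot E\|_\infty+\|\nabla\cdot F\|_\infty+\|f\|_\infty\big)\,.
\end{equation*}
On this range the equation is uniformly parabolic. By the classical theory of quasilinear equations \cite[Chapter V]{LSU}, it has a unique smooth solution on $\Omega_T$, and a smooth subsolution which is initially below a smooth supersolution remains below it. When $F=0$, $f=0$ and $\rho_0=\gamma_n$, we denote the solution by $\rho^{n,E}$. It is nonnegative and has mass $M$.

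\begin{lemma}\label{stab}
Let $\rho$ be a weak solution of \eqref{int1}. Let $m\ge0$ be bounded with mass $M$ at all times, let $\vf\in L^2H^1$ take values in $[0,1]$, and let $F\in L^2(\Omega_T,\bb R^2)$. Suppose that $\partial_t\lambda=\Delta\vf-\nabla\cdot(\vf E+F)$, where $\lambda_0\in L^2$ has mass $M$. Then
\begin{multline*}
\sup_t\|\lambda_t-\rho_t\|_{-1}^2+\iint(\vf-\Phi(\rho))^2\\
\le C\Big\{\|\lambda_0-\gamma\|_{-1}^2+\iint\big[|F|^2+\Gamma(m,\vf)\big]+\int_0^T\|m-\lambda\|_{-1}\|\nabla(\vf-\Phi(\rho))\|_2\,dt\Big\}\,,
\end{multline*}
where $C$ depends only on $T$, $g^*$ and $\|E\|_\infty$.
\end{lemma}

\begin{proof}
We may assume that the right hand side is finite. Put $w=\vf-\Phi(\rho)$. The difference $\lambda-\rho$ has mean zero and belongs to $H^1([0,T],H^{-1})$. Hence
\begin{equation*}
\frac12\frac d{dt}\|\lambda-\rho\|_{-1}^2\le-\<m-\rho,w\>+\|m-\lambda\|_{-1}\|\nabla w\|_2+\|wE+F\|_2\,\|\lambda-\rho\|_{-1}\,.
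\end{equation*}
By \eqref{G3} and \eqref{G1}, $-(m-\rho)w\le\Gamma(m,\vf)-w^2/(2g^*)$. Young's and Gronwall's inequalities complete the proof.
\end{proof}

\begin{proposition}\label{exist}
For every smooth field $E$, equation \eqref{int1} has a unique weak solution $\rho^E$, and
\begin{equation}\label{energy}
\iint|\nabla\Phi(\rho^E)|^2\le2M+4\,\mc S_T(E)\,.
\end{equation}
Moreover, uniformly over smooth fields with $\|E\|_\infty$ bounded by a given constant,
\begin{equation}\label{approx}
\lim_{n\to\infty}\Big\{\sup_t\|\rho^{n,E}_t-\rho^E_t\|_{-1}^2+\iint\big(\Phi_n(\rho^{n,E})-\Phi(\rho^E)\big)^2\Big\}=0\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho^n=\rho^{n,E}$ and $\vf^n=\Phi_n(\rho^n)$. Multiply \eqref{reg} by $\vf^n$ and integrate. Since $0\le\int_0^r\Phi_n\le r$ for $r\ge0$ and $0\le\vf^n\le1$, we obtain
\begin{equation*}
\iint|\nabla\vf^n|^2\le2M+\iint\vf^n|E|^2\,.
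\end{equation*}
Thus $\rho^n$ is bounded in $L^\infty$ and $\partial_t\rho^n$ is bounded in $L^2H^{-1}$. Along a subsequence, $\rho^n\to\rho$ in $C([0,T],H^{-1})$ and $\vf^n\to\vf$ weakly in $L^2H^1$. In particular $\iint\rho^n\vf^n\to\iint\rho\vf$.

By monotonicity of $\Phi_n$, it follows that $\iint(\rho-\sigma)(\vf-\Phi(\sigma))\ge0$ for every bounded $\sigma$. Taking $\sigma=\rho\pm\theta G$, with $G$ bounded, and letting $\theta\downarrow0$, we find $\vf=\Phi(\rho)$. Hence $\rho$ is a weak solution and satisfies \eqref{energy}.

Uniqueness follows from Lemma \ref{stab}, applied with $m=\lambda$ equal to a second solution. For \eqref{approx}, apply the same lemma with $m=\lambda=\rho^n$, $\vf=\vf^n$ and $F=0$. By \eqref{G2}, $\iint\Gamma(\rho^n,\vf^n)\le TM\|\Phi-\Phi_n\|_\infty$, which tends to $0$.
\end{proof}

\end{document}
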